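\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}

\title{Light-front holography beyond the semiclassical approximation -- An exact local Schr\"odinger equation for massive quarks and all Fock states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Light-front holography describes a meson by a Schr\"odinger equation in one invariant variable $\zeta$. In its known extensions, higher Fock states make the potential depend on the eigenvalue, and quark masses bring in a second variable. We show that both complications can be removed. On the states created by a local operator, the complete light-front Hamiltonian is unitarily equivalent to a single-variable Schr\"odinger operator whose potential is real, local, smooth and independent of the eigenvalue, for any quark masses. The assumption is a precise form of quark-hadron duality for the two-point function. The potential is unique and is given by a convergent variational formula. Asymptotic freedom fixes it at short distances, where $U\simeq-\beta_0^2(\alpha_s/\pi)^3/(4\zeta^2)$ for the vector current. At large distances a linear Regge spectrum enforces the soft-wall law in an integrated sense, whereas a decay threshold enforces saturation. We also obtain the AdS dilaton that reproduces the vector spectral function exactly.
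\end{abstract}

\section{Introduction}

A hadron in QCD is a superposition of infinitely many quark and gluon configurations, yet the spectrum of light mesons is about as regular as that of a particle in a one-dimensional well. Lattice simulations reproduce many of the masses, but do not explain why so simple a description should be possible. Light-front (LF) holography~\cite{LFH} gives this description a relativistic form. For massless quarks, and without quantum loops, a meson obeys a Schr\"odinger equation in an invariant impact variable $\zeta$. The same equation governs a mode in AdS space with a dilaton background.

De T\'eramond and Brodsky~\cite{source} argued that this equation survives beyond the semiclassical approximation, once the higher Fock states are eliminated by the method of Ref.~\cite{Pauli}. Their potential depends on the eigenvalue $M^2$, is complex above decay thresholds, and is defined by a perturbative series. For massive quarks they concluded that a reduction to one variable is no longer available. Later work selected the harmonic potential by a conformal symmetry argument~\cite{conformal}, and included quark masses through model interactions in the longitudinal variable~\cite{long}. These developments stay within the valence approximation. Unitary eliminations of Fock states~\cite{unitary} avoid the dependence on $M^2$, but produce nonlocal interactions.

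Inverse spectral theory offers another route. It was applied long ago to quarkonium~\cite{TQR}, and the Gelfand--Levitan equation~\cite{GL} has recently been used to recover bulk potentials from boundary correlators~\cite{bulk,Dymarsky}. When no dual is known beforehand, the existence of the potential is the open point, and Ref.~\cite{Dymarsky} describes its construction as formal for this reason. In QCD there is a concrete obstacle. The Gelfand--Levitan kernel diverges on the diagonal when the spectral density approaches the free one only as $1/\ln s$, and with an anomalous dimension the density does not approach the free one at all. The theory of Krein and de Branges~\cite{KdB} covers very general spectra, but yields a string whose mass distribution may be too singular to define a potential. The closest regularity theorem we know is that of Bessonov~\cite{Bessonov}. It treats measures equivalent to $d\sqrt s$ on band-limited functions, which excludes the growth found in QCD, and gives a weight that need not be differentiable.

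In this paper we prove that a smooth local potential exists for spectral functions of the QCD type, including logarithms, quark masses, continua and infinite towers of narrow states. We take from the Krein--de Branges theory the use of nested spaces of entire functions and the expression of a weight as the derivative of a reproducing kernel. Uniqueness follows from a theorem of Eckhardt~\cite{Eckhardt}. The new results are the existence theorem, which rests on a dilation argument, a convergent scheme for the potential, and its short- and long-distance laws.

\section{The light-front Schr\"odinger equation: an exact reduction of the Hamiltonian problem}\label{sec:LFSE}

Hadron masses squared form the spectrum of the nonnegative self-adjoint operator $H_{LF}=P^+P^--\mathbf P_\perp^2$. In the semiclassical approximation the transverse part of a valence wavefunction with orbital angular momentum $L$ depends on $\zeta^2=x(1-x)\mathbf b_\perp^2$ and obeys the LF Schr\"odinger equation (LFSE)
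\begin{equation}\label{LFSE}
\left(-\frac{d^2}{d\zeta^2}-\frac{1-4L^2}{4\zeta^2}+U(\zeta)\right)\phi(\zeta)=M^2\phi(\zeta).
\end{equation}
The soft-wall model has $U=\kappa^4\zeta^2+2\kappa^2(J-1)$ and $M_n^2=4\kappa^2\left(n+\frac{J+L}{2}\right)$.

An exact equation of this form cannot hold for the bare valence amplitudes of all states. Let $\Pi$ project on the valence sector, and suppose that $\Pi e^{-i\tau H_{LF}}=e^{-i\tau H_v}\Pi$ with $H_v$ self-adjoint. Then $\|\Pi\psi\|$ is conserved for every $\psi$, so $\Pi$ commutes with $H_{LF}$ and there is no mixing with higher Fock states. The variable $\zeta$ must therefore refer to a dressed pair.

To define it we start from a pointlike source. Let $|O\rangle$ be the non-normalizable state of fixed $P^+$ and $\mathbf P_\perp$ created from the vacuum by a local gauge-invariant operator. An example is the isovector current $J^+$, which creates a $q\bar q$ pair at $\mathbf b_\perp=0$. The K\"all\'en--Lehmann measure $\rho$ is defined by
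\begin{equation}
\langle O|F\big(\sqrt{H_{LF}}\big)|O\rangle=\int F(k)\,d\rho,\qquad k=\sqrt s\ge0 .
\end{equation}
It is positive and grows at most polynomially. The states $F(\sqrt{H_{LF}})|O\rangle$ with $F\in L^2(\rho)$ form an invariant subspace $\cH_O$, on which $H_{LF}$ acts as multiplication by $k^2$. No truncation of Fock space is involved.

We compare $\rho$ with the spectral measure $\rho_L$ of (\ref{LFSE}) for $U=0$ and an integer $L\ge0$,
\begin{equation}\label{split}
d\rho=R(s)\,d\rho_L+d\nu,\qquad d\rho_L=\frac{s^L\,ds}{2^{2L+1}(L!)^2},
\end{equation}
and make two assumptions.
\begin{itemize}
\item[(H1)] $R$ is smooth, positive, and constant near $s=0$. The function $\eta=d\ln R/d\ln s$ and all its derivatives with respect to $\ln s$ vanish as $s\to\infty$.
\item[(H2)] The distribution $C(t)=\int\cos(kt)\,d\nu$ is a smooth function of real $t$.
\end{itemize}
In QCD, (H1) expresses scaling up to logarithms, with $R$ supplied at large $s$ by the operator product expansion. For $J^+$ one has $L=0$ and $R=1+\alpha_s/\pi+\cdots$. The signed measure $\nu$ is the violation of quark-hadron duality~\cite{Shifman}, and (H2) says that it produces no singularity in real time. This holds if $\nu$ falls faster than any power. Neither assumption restricts the spectrum in any bounded range of masses. For full QCD we take them as hypotheses.

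In two basic cases they can be verified. For free quarks of arbitrary masses, $J^+$ gives
\[
\frac{d\rho}{d\rho_0}=\int_0^1dx\;6x(1-x)\;\mathbf 1\!\left[\frac{m_1^2}{x}+\frac{m_2^2}{1-x}<s\right],
\]
which is analytic in $1/s$ at infinity, so $\nu$ can be chosen with compact support. In the soft-wall model $\rho$ consists of weights $\sigma_n=2\kappa^{2L+2}(n+L)!/[n!(L!)^2]$ at $s=M_n^2$. Cut off small $n$ smoothly and apply Poisson summation. The zero mode gives $R\,d\rho_L$, with $R$ polynomial in $1/s$ at large $s$. The other modes contribute $\int dn\,\sigma_n\cos(tM_n)e^{2\pi ijn}$ to $C(t)$. Each integration by parts gains a factor $1/(j\sqrt n)$, so their sum is smooth.

Now write $F(k)=\int\check F(t)e^{ikt}dt$, and let $\cD_a$ be the set of real even $F$ with $\check F\in C_c^\infty(-a,a)$. In the semiclassical theory $\cos(t\sqrt{H_{LF}})$ propagates with unit speed in $\zeta$, so $F(\sqrt{H_{LF}})|O\rangle$ is a pair of size less than $a$ when $F\in\cD_a$. We adopt this as the definition of size in the interacting theory, and introduce
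\begin{equation}\label{Z}
Z(\zeta)=\sup_{0\ne F\in\cD_\zeta}\ \frac{F(0)^2}{\langle O|F\big(\sqrt{H_{LF}}\big)^2|O\rangle}.
\end{equation}

Our main result is the following. \emph{Under (H1) and (H2), $Z$ is finite and smooth for $\zeta>0$, with $Z'>0$. There is a unitary map of $\cH_O$ onto $L^2(0,\infty)$ which transforms $H_{LF}$ into the operator in (\ref{LFSE}), with}
\begin{equation}\label{U}
U(\zeta)=\frac{1}{\sqrt{Z'}}\,\frac{d^2\sqrt{Z'}}{d\zeta^2}+\frac{1-4L^2}{4\zeta^2}.
\end{equation}
\emph{The spectral measure of this LFSE is exactly $\rho$. No other potential has this property when the regular solution is normalized, as usual, to be entire of order less than one in $M^2$.}

Thus a single real potential gives all the masses, decay constants and continuum line shapes seen by $O$. Since the unitary map does not depend on $M^2$, every Fock component of a hadron in $\cH_O$, including the valence one, is a fixed linear transform of its $\phi(\zeta)$.

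\section{Effective interaction from the complete Fock space}\label{sec:proof}

We now prove this result. We fix a unit of mass, write $\|F\|_\rho^2=\int F^2d\rho$, and let the constants $c$ and $N$ change from line to line. We work with real functions and complexify at the end.

Changing $\nu$ on a bounded interval does not affect (H2). In this section we can therefore write $d\rho=W(k)dk+d\nu$, where $W$ is smooth, even and strictly positive, $|(k\partial_k)^jW|\le c_jW$ for all $j$, and $\int W dk=\infty$. For integer $j$, let $X_a^j$ be the Hilbert space of real even $F$ for which $\check F$ is a distribution supported in $[-a,a]$ and
\[
\|F\|_j^2=\int_0^\infty F^2\,(1+k^2)^j\,W\,dk<\infty .
\]
By the Paley--Wiener--Schwartz theorem these functions are entire in $s$, of order at most $1/2$, and evaluation at any point is continuous. If $F(0)=0$, then $F/k^2\in X_a^{j+2}$.

The bound on $W'$ gives $W(k)\le c(1+|k-k'|)^NW(k')$, and also $W(\lambda k)\le cW(k)$ locally uniformly in $\lambda>0$. Two standard facts follow~\cite{Hormander}. Multiplication of $\check F$ by a smooth function, and in particular the operation $\partial_k$, is bounded in each norm for functions of either parity. Moreover $\cD_a$ is dense in $X_a^j$, as one sees by dilating slightly and then mollifying. We fix a mollifier $\theta\in\cD_1$ with $\check\theta\ge0$ and $\theta(0)=1$, and put $\theta_\epsilon(k)=\theta(\epsilon k)$.

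The first step is to compare norms. For $F,G\in\cD_a$,
\begin{equation}\label{form}
\int FG\,d\rho=\int_0^\infty FG\,W\,dk+\iint\check F(t)\,\check G(t')\,C(t-t')\,dt\,dt' .
\end{equation}
Since $C$ is smooth, the last term is bounded by $c_N\|F\|_{-N}\|G\|_{-N}$ for every $N$. Hence (\ref{form}) extends to $X_a^0$, where it represents the identity plus a compact operator. Its null space is thus finite dimensional for every $a$. If $F\neq0$ were a null vector, the functions $F\cos(tk)$ with $0<t<1$ would be infinitely many independent null vectors in $X_{a+1}^0$. There is therefore no null vector, and by the Fredholm alternative $\|F\|_\rho$ is equivalent to $\|F\|_0$ on $X_a^0$. The same argument for the measure $(1+k^2)d\rho$ shows that $\|F\|_\rho+\|kF\|_\rho$ is equivalent to $\|F\|_1$ on $X_a^1$.

It follows that $X_a^0$ is a closed subspace of $L^2(\rho)$ with a symmetric reproducing kernel,
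\begin{equation}\label{rep}
\int K_a(k,k')F(k)\,d\rho=F(k'),\qquad F\in X_a^0 .
\end{equation}
We set $\Phi_a(k)=K_a(k,0)$, which is not the zero function. The Cauchy--Schwarz inequality gives $Z(a)=\Phi_a(0)$.

The second step is to transfer the dependence on $a$ from the space to the measure. On the fixed space $X_1^0$ consider the forms
\begin{equation}\label{Q}
Q_a(f,g)=\int f(ak)g(ak)\,d\rho=\int_0^\infty fg\;W\!\Big(\frac ka\Big)\frac{dk}{a}+\iint\check f(t)\,\check g(t')\,C\big(a(t-t')\big)\,dt\,dt' .
\end{equation}
Every $a$-derivative of $W(k/a)/a$ is bounded by a multiple of $W(k)$, locally uniformly in $a$. Hence $Q_a$ is an invertible operator which is smooth in $a$ in operator norm. We have $K_a(k,k')=f_a(ak)$, where $f_a$ solves $Q_a(f_a,g)=g(ak')$ for all $g$. Thus $f_a$ is a smooth function of $a$ with values in $X_1^0$. In particular $Z$ is smooth, and $\partial_a^jK_a(\cdot,k')\in X_a^{-j}$. With a dot for $\partial_a$, the chain rule also gives
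\begin{equation}\label{chain}
\dot\Phi_a-\frac ka\,\partial_k\Phi_a\in X_a^0,\qquad
\ddot\Phi_a-\frac{k^2}{a^2}\,\partial_k^2\Phi_a\in X_a^{-1}.
\end{equation}

The third step produces the differential equation. Let $\cN_a$ be the space of all $G\in X_a^{-2}$ with $\int GF\,d\rho=0$ for every $F\in\cD_a$. It contains $k^2\Phi_a$, by (\ref{rep}) applied to $k^2F$. It also contains $\partial_aK_a(\cdot,k')$ and $\partial_a^2K_a(\cdot,k')$, because for a given $F\in\cD_a$ Eq.~(\ref{rep}) holds for all nearby $a$ and can be differentiated. We need three facts.
\begin{itemize}
\item[(a)] If $G\in\cN_a$ and $G(0)=0$, then $G$ is a multiple of $k^2\Phi_a$.
\item[(b)] If $P$ is an even polynomial with $P(a)\neq0$, the function with Fourier transform $P(t)\check\Phi_a(t)$ does not belong to $X_a^1$.
\item[(c)] If $G\in\cN_a\cap X_a^{-1}$ and $G(0)=0$, then $G=0$.
\end{itemize}

For (a), note that $G/k^2\in X_a^0$ is orthogonal to every $F\in\cD_a$ with $F(0)=0$, since $F/k^2\in\cD_a$. Its scalar product with a general $F\in\cD_a$ is therefore proportional to $F(0)$, and $G/k^2$ is proportional to $\Phi_a$.

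For (b), suppose the contrary. Choose an even $\chi\in C_c^\infty(-a,a)$ equal to one near the zeros of $P$ in $[-a,a]$, and split $\Phi_a=F_0+F_1$ with $\check F_0=\chi\check\Phi_a$. The function $(1-\chi)/P$ is smooth near $[-a,a]$, so $F_1\in X_a^1$. For small $\epsilon$ the function $\theta_\epsilon^2F_0$ lies in $\cD_a$ and is orthogonal to $k^2\Phi_a$. This gives
\[
\|k\theta_\epsilon F_0\|_\rho^2=-\int k^2F_1\,\theta_\epsilon^2F_0\,d\rho\le\|kF_1\|_\rho\,\|k\theta_\epsilon F_0\|_\rho .
\]
Thus $\|\theta_\epsilon F_0\|_1$ stays bounded as $\epsilon\to0$, and $\Phi_a\in X_a^1$. Approximating $\Phi_a$ in $X_a^1$ by elements of $\cD_a$, we obtain $\int k^2\Phi_a^2\,d\rho=0$. Then $k^2\theta\,\Phi_a$ is a nonzero null vector in $X_{a+1}^0$, which is impossible. Finally, (c) follows from (a) and from (b) with $P=1$.

Put $w=Z'=\dot\Phi_a(0)$. It is nonnegative because $Z$ is nondecreasing. If $w(a)=0$, then $\dot\Phi_a=0$ by (c). By (\ref{chain}) we would have $\|\partial_k\Phi_a\|_1<\infty$, hence $\partial_k^2\Phi_a\in X_a^1$, contradicting (b) with $P=t^2$. Therefore $w>0$.

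The function $\ddot\Phi_a-(\dot w/w)\dot\Phi_a$ belongs to $\cN_a$ and vanishes at $k=0$, so by (a) it equals $\xi\,k^2\Phi_a$ for some number $\xi$. By (\ref{chain}), $a^{-2}\partial_k^2\Phi_a-\xi\Phi_a\in X_a^1$. According to (b), the polynomial $-t^2/a^2-\xi$ must then vanish at $t=a$. Hence $\xi=-1$, and
\begin{equation}\label{ODE}
-w\,\partial_a\!\left(\frac1w\,\partial_a\Phi_a\right)=k^2\,\Phi_a .
\end{equation}
Define $u=\dot\Phi_a/w$ and $\phi(k,a)=\sqrt w\,u$. Equation (\ref{ODE}) reads $w\dot u=-k^2\Phi_a$. One more derivative gives $-\partial_a(w\dot u)=k^2wu$, which is the LFSE for $\phi$ with $\zeta=a$, $M=k$ and the potential (\ref{U}). Note that $\phi(0,\zeta)=\sqrt{w(\zeta)}$.

The last step is completeness. As a function of $k$, the difference $\partial_aK_a(k,k')-\phi(k,a)\phi(k',a)$ satisfies the conditions of (c), so it vanishes. A function lying in every $X_a^0$ is a polynomial of finite norm, hence zero. Since $K_a(\cdot,k')$ is the projection of $K_1(\cdot,k')$ on $X_a^0$ for $a<1$, it tends to zero in $X_1^0$ as $a\to0$. Thus
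\begin{equation}\label{CD}
K_a(k,k')=\int_0^a\phi(k,\zeta)\,\phi(k',\zeta)\,d\zeta .
\end{equation}
By (\ref{rep}) and (\ref{CD}), the assignment $\mathbf 1_{(0,a)}\phi(k',\cdot)\mapsto K_a(\cdot,k')$ preserves all scalar products. The functions on the left span a dense subspace of $L^2(0,\infty)$, already for $k'=0$. Those on the right span a dense subspace of $L^2(\rho)$, because $\bigcup_a\cD_a$ is dense among even Schwartz functions. The assignment therefore extends to a unitary map $T$. For $f$ of bounded support, (\ref{rep}) gives $(Tf)(k)=\int f(\zeta)\phi(k,\zeta)d\zeta$. Integration by parts shows that $T^{-1}k^2T$ is a self-adjoint realization of (\ref{LFSE}).

No boundary condition is needed at infinity, because the equation has a positive solution~\cite{Hartman}. The Wronskian of $\sqrt w$ with $\phi(k,\cdot)$ is $-k^2\Phi_\zeta(k)$, which vanishes as $\zeta\to0$ for all complex $k$. Hence $\sqrt w$, smoothly cut off at large $\zeta$, lies in the domain of $T^{-1}k^2T$. The condition at the origin, when one is needed, is thus a vanishing Wronskian with $\sqrt w$. The solution $\phi$ satisfies it, and is square integrable near the origin by (\ref{CD}) continued to $k'=\bar k$.

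For uniqueness we use Corollaries 4.2 and 4.3 of Ref.~\cite{Eckhardt}. They state that two Schr\"odinger operators on $(0,\infty)$, with locally integrable potentials and separated boundary conditions, coincide if they have the same spectral measure with respect to regular solutions $\phi$ for which $\phi$ and $\phi'$ are real entire functions of $s$ of order less than one. Our solution has order at most $1/2$, and the proof is complete. In particular, when applied to the soft-wall measure, (\ref{U}) returns the soft-wall potential.

The proof also gives a way to compute $U$. Choose independent $f_1,f_2,\ldots\in\cD_1$ with dense span in $X_1^0$, and set
\begin{equation}\label{Ritz}
Z_n(\zeta)=\sum_{i,j\le n}f_i(0)\,(G^{-1})_{ij}\,f_j(0),\qquad
G_{ij}=\langle O|f_i\big(\zeta\sqrt{H_{LF}}\big)f_j\big(\zeta\sqrt{H_{LF}}\big)|O\rangle ,
\end{equation}
where $G$ is an $n\times n$ matrix. We have $Z=\langle e,Q_\zeta^{-1}e\rangle$, where $e(f)=f(0)$, and $Z_n$ is obtained by inverting $Q_\zeta$ on the span of $f_1,\ldots,f_n$. Since $Q_\zeta$ is coercive, these restricted inverses are bounded uniformly in $n$, locally in $\zeta$, and converge strongly to $Q_\zeta^{-1}$. Each derivative of $Z_n$ is a finite sum of products of such inverses with derivatives of $Q_\zeta$. Hence $Z_n$ increases to $Z$ and converges with all derivatives. The corresponding potentials converge to $U$ uniformly on compact subsets of $\zeta>0$.

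\section{Effective short-distance interaction from asymptotic freedom}\label{sec:UV}

The leading behavior of a string near its endpoint is known to follow from the high-energy spectrum~\cite{Kasahara}. The potential involves three derivatives of $Z$, so a finer estimate is required. We first show that (H1) and (H2) imply
\begin{equation}\label{UV0}
w(\zeta)\simeq\frac{\zeta^{2L+1}}{R(\zeta^{-2})},\qquad \zeta^2U(\zeta)\to0\qquad(\zeta\to0),
\end{equation}
so that $L$ retains its meaning in the exact equation. We then find the leading term of $U$ when, as the renormalization group predicts,
\begin{equation}\label{RG}
\eta=b\,\ell^{-p}+o(\ell^{-p}),\qquad \ell=\ln s,\quad p\ge1,
\end{equation}
and this relation may be differentiated twice in $\ell$. We use units with $\Lambda_{QCD}=1$, regard $\eta$ as a function of $\ell$, and put $s=a^{-2}$ and $D=a\partial_a=-2\partial_\ell$. To treat both claims together, let $\epsilon_j=1$ for the first and $\epsilon_j=\ell^{1-p-j}$ for the second. In either case $\epsilon_i\epsilon_j\le\epsilon_{i+j}$ for small $a$.

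Using (\ref{split}), the rescaled form $\hat Q_a=a^{2L+2}Q_a/R(a^{-2})$ is
\[
\hat Q_a(f,g)=\int fg\,r_a\,d\rho_L+E_a(f,g),\qquad r_a(k)=\frac{R(k^2/a^2)}{R(1/a^2)},
\]
where $E_a$ comes from $\nu$. By (H1), $c^{-1}\min(k,1/k)\le r_a\le c\max(k,1/k)$. Apply the norm comparison of Sec.~\ref{sec:proof} to the measure $\min(k,1/k)d\rho_L$. It shows that the first term of $\hat Q_a$ controls, uniformly in $a$, a fixed Sobolev norm of $\check f$ and the values of $f$ on bounded sets. Relative to $\hat Q_a$, therefore, $E_a$ and its $D$-derivatives are $O(a)$, and the region $k<\sqrt a$ contributes $O(\sqrt a)$ to each $D^j\hat Q_a$. In the remaining region we use
\[
D^j\ln r_a=(-2)^j\left[\eta^{(j-1)}(\ell+2\ln k)-\eta^{(j-1)}(\ell)\right].
\]
For $j=1,2,3$ this shows that $D^jr_a/r_a$ is $O(\epsilon_j)$ uniformly in $k\ge\sqrt a$, and is $o(\epsilon_j)$ on compact subsets of $k>0$.

Let $g_a$ minimize $\hat Q_a(g,g)$ subject to $g(0)=1$. The minimum is $1/\hat Z$, where $\hat Z=a^{-2L-2}R(a^{-2})Z$. For the free measure $\rho_L$ the minimum is $\big(\int_0^1\zeta^{2L+1}d\zeta\big)^{-1}=2L+2$, by the Paley--Wiener theorem for the Hankel transform. Fixed trial functions in $\cD_1$ therefore give $\limsup 1/\hat Z\le2L+2$.

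The $\check g_a$ are then bounded in the fixed Sobolev norm. Any sequence $a\to0$ has a subsequence along which $g_a$ converges locally uniformly to a function $g$ of exponential type at most one, with $g(0)=1$. On each compact interval $I\subset(0,\infty)$ we have $\int_Ig_a^2r_a\,d\rho_L\to\int_Ig^2d\rho_L$, while $\int g^2d\rho_L\ge2L+2$. It follows that $1/\hat Z\to2L+2$, and that the measures $g_a^2r_a\,d\rho_L$ lose no mass to $k=0$ or $k=\infty$.

In the norm defined by $\hat Q_a$, the form $D^j\hat Q_a$ is thus $O(\epsilon_j)$, and by Cauchy--Schwarz its action on $g_a$ is $o(\epsilon_j)$. Differentiating $\hat Z=\langle e,\hat Q_a^{-1}e\rangle$ a total of $j$ times gives a sum of terms
\[
\pm\hat Z^2\,\big\langle g_a,\,(D^{j_1}\hat Q_a)\,\hat Q_a^{-1}\cdots\hat Q_a^{-1}\,(D^{j_m}\hat Q_a)\,g_a\big\rangle,\qquad j_1+\cdots+j_m=j .
\]
We conclude that $D^j\ln\hat Z=o(\epsilon_j)$ for $j=1,2,3$.

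Now write $w=a^{2L+1}e^{2h}$. Then
\[
e^{2h}=\frac{\lambda\,\hat Z}{R(a^{-2})},\qquad\lambda=D\ln Z=2L+2+2\eta+D\ln\hat Z,
\]
and (\ref{U}) becomes $a^2U=2L\,Dh+D^2h+(Dh)^2$. With $\epsilon_j=1$ we have $\lambda\hat Z\to1$ and $Dh,\,D^2h\to0$, which proves (\ref{UV0}). Under (\ref{RG}), $D\lambda=O(\epsilon_2)$ and $D^2\lambda=O(\epsilon_3)$, so
\begin{equation}\label{Dh}
Dh=b\,\ell^{-p}+o(\ell^{-p}),\qquad D^2h=2pb\,\ell^{-p-1}+o(\ell^{-p-1}).
\end{equation}
With $\ell=\ln\zeta^{-2}$, the result is
\begin{equation}\label{UV}
\zeta^2U(\zeta)=\begin{cases}2Lb\,\ell^{-p}+o(\ell^{-p}),&L\ge1,\\[2pt] 2pb\,\ell^{-p-1}+b^2\ell^{-2p}+o(\ell^{-p-1}),&L=0.\end{cases}
\end{equation}

For the vector current $R=1+\alpha_s/\pi+\cdots$, with $\alpha_s/\pi\simeq4/(\beta_0\ell)$ and $\beta_0=11-\frac23n_f$. Thus $p=2$, $b=-4/\beta_0$, and
\begin{equation}\label{vector}
U(\zeta)\simeq-\frac{\beta_0^2}{4\zeta^2}\left(\frac{\alpha_s(\zeta^{-2})}{\pi}\right)^{3}.
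\end{equation}
The exact interaction is attractive at short distances, and the terms of order $\alpha_s$ and $\alpha_s^2$ are absent. An $L=0$ operator with an anomalous dimension, $R\propto\ell^\gamma$, has instead $\zeta^2U=\gamma(\gamma+2)/\ell^2+o(\ell^{-2})$.

\section{Effective confinement interaction from the hadron spectrum}\label{sec:IR}

The growth of $Z(\zeta)=\int_0^\zeta\phi(0,\zeta')^2d\zeta'$ measures the strength of confinement. Consider first a tower of narrow states, as in Regge models of large-$N_c$ QCD. Suppose that $\rho$ consists of weights $\sigma_n$ at points $0<s_0<s_1<\cdots$, with
\begin{equation}\label{Regge}
s_n=4\kappa^2n+O(1),\qquad \min\big(\sigma_n,\;s_{n+1}-s_n\big)\ge c\,(1+n)^{-N}.
\end{equation}
Unlike in the inverse theory of oscillators with decaying perturbations~\cite{CK}, the deviations from linearity need not tend to zero. We shall show that
\begin{equation}\label{IR1}
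\ln Z(\zeta)=\kappa^2\zeta^2+o(\zeta)\qquad(\zeta\to\infty).
\end{equation}

Let $\bar\rho$ be a second such measure, with the same $\kappa$ and points $\bar s_n$. We transfer trial functions from one spectrum to the other with a ratio of canonical products, a familiar device in interpolation theory:
\[
\Theta(s)=\prod_j\frac{1-s/\bar s_j}{1-s/s_j}=\prod_j\left(1+\frac{s\,(\bar s_j-s_j)}{\bar s_j\,(s_j-s)}\right).
\]
Only a bounded number of indices have $|s_j-s|<1$. Over the others, the sum of $|s|/(s_j|s_j-s|)$ is $O(\ln(2+|s|))$. Indeed, each term is at most $1/s_j+1/|s_j-s|$, and is at most $2|s|/s_j^2$ when $s_j>2|s|$. Hence $|\Theta|$ is bounded by a power of $2+|s|$ times a power of $1+1/d(s)$, where $d(s)$ is the distance to $\{s_j\}$.

Surround each $s_n$ by a disc of radius $d_n=c(1+n)^{-N}$, with the discs disjoint. Cauchy's formula bounds the residue $A_n$ of $\Theta$ at $s_n$ by a power of $2+n$. The same holds for the residue of $\Theta(s)/(s-\bar s_i)$, uniformly in $i$. This function has no poles other than the $s_j$, and one of the circles of radius $d_n$ and $d_n/2$ stays at least $d_n/4$ away from $\bar s_i$.

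Fix $\delta>0$, take $F\in\cD_a$ with $\|F\|_\rho=1$, and regard $B=\theta_\delta F$ as a function of $s$. Since $|F(s_n)|\le\sigma_n^{-1/2}$, the values $B(s_n)$ fall faster than any power, uniformly in $F$ and $a$. The function
\[
\bar B(s)=B(s)\,\Theta(s)-\sum_n\frac{B(s_n)A_n}{s-s_n}
\]
is entire. It is bounded by a polynomial times $e^{(a+\delta)|{\rm Im}\,k|}$ outside the discs, and hence inside them by the maximum principle. Therefore $\theta_\delta\bar B\in\cD_{a+2\delta}$. Moreover
\[
\bar B(\bar s_i)=\sum_nB(s_n)\,\mathop{\rm Res}_{s=s_n}\frac{\Theta(s)}{s-\bar s_i}=O(1),\qquad\bar B(0)=F(0)+O(1),
\]
uniformly in $i$, $F$ and $a$. The first formula also holds when $\bar s_i$ coincides with some $s_n$. Thus $\|\theta_\delta\bar B\|_{\bar\rho}=O(1)$, and (\ref{Z}) gives
\[
\sqrt{Z(a)}\le c_\delta\Big(1+\sqrt{\bar Z(a+2\delta)}\Big).
\]
The same inequality holds with the two measures exchanged. For $\bar\rho$ take the soft-wall measure with $L=0$ and $J=1$. Its regular solution at $M=0$ is $\sqrt\zeta\,I_0(\kappa^2\zeta^2/2)$, so $\ln\bar Z(a)=\kappa^2a^2+O(\ln a)$. Since $\delta$ is arbitrary, (\ref{IR1}) follows.

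At finite $N_c$ there is instead a continuum. Suppose that below a threshold $s_{\rm th}>0$ the spectrum consists of finitely many nonzero masses $M_j$, and that $d\rho\ge c\,(s-s_{\rm th})^Ns^{-N'}ds$ above it, for some positive integers $N,N'$. Put $q=\sqrt{s-s_{\rm th}}$. Since $k=\pm q+O(1)$ in the complex plane, the class $\cD_a$ is the same in either variable.

The trial function $\theta(q)\cos[(a-1)q]\prod_j(s-M_j^2)$ has bounded norm, and its modulus at $s=0$ is at least $c\,e^{a\sqrt{s_{\rm th}}}$. Conversely, for $F\in\cD_a$ the function $Fe^{iaq}q^{N+1}(q+i)^{-N'-1}$ lies in the Hardy space of the upper half-plane, with norm at most $c\|F\|_\rho$. Evaluating it at $q=i\sqrt{s_{\rm th}}$ bounds $|F|$ at $s=0$ by $c\,e^{a\sqrt{s_{\rm th}}}\|F\|_\rho$. Therefore
\begin{equation}\label{IR2}
\ln Z(\zeta)=2\sqrt{s_{\rm th}}\;\zeta+O(1).
\end{equation}

Equations (\ref{IR1}) and (\ref{IR2}) are integrated laws, and they allow $U$ to oscillate. They do, however, fix any power-law asymptotics. If $U\simeq c\,\zeta^\alpha$ with $c>0$ and $\alpha\ge0$, comparison with the potentials $(1\pm\epsilon)c\,\zeta^\alpha$ gives $\ln Z\simeq2\int^\zeta\sqrt U$ whenever $Z$ is unbounded. The only possibility for a Regge tower is then $U\simeq\kappa^4\zeta^2$, with no appeal to conformal symmetry. With a threshold it is $U\to s_{\rm th}$, which describes string breaking by a real potential.

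\section{The AdS dilaton from the effective interaction}

With unit AdS radius, a spin-$J$ mode in a dilaton background $\varphi(z)$ obeys
\begin{equation}\label{AdS}
\left[-z^{3-2J}e^{-\varphi}\,\partial_z\big(z^{2J-3}e^{\varphi}\,\partial_z\big)+\frac{\mu^2}{z^2}\right]\Phi=M^2\Phi .
\end{equation}
For $\mu^2=L^2-(J-2)^2$, the substitution $z=\zeta$, $\phi=z^{J-3/2}e^{\varphi/2}\Phi$ turns this into the LFSE with~\cite{source}
\begin{equation}\label{dict}
U=\tfrac12\varphi''+\tfrac14\varphi'^2+\frac{2J-3}{2z}\,\varphi' .
\end{equation}
The exact potential has this form whenever $L\le|J-2|$, which includes every $L=0$ channel. Solve $(wv')'=-\mu^2wv/z^2$ with $v(1)=1$ and $v'(1)=0$. Since $\mu^2\le0$, we have $v\ge1$. The positive function $y=\sqrt w\,v$ satisfies $y''/y=U+[(J-2)^2-\frac14]/z^2$, which is (\ref{dict}) for the smooth dilaton $e^{\varphi/2}=z^{3/2-J}y$.

For the conserved vector current, gauge invariance in AdS calls instead for $J=1$ and $\mu=0$. Equation (\ref{AdS}) is then precisely (\ref{ODE}), constructed from $J^+$, provided that
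\begin{equation}\label{dilaton}
e^{\varphi(z)}=\frac{z}{Z'(z)} .
\end{equation}
The AdS mode is the reproducing kernel $\Phi_z(M)$ itself. To find its normalization, take $g\in C_c^\infty(0,\infty)$ and put $\hat g=\int g\,\Phi_z\,dz/w$ and $G(z)=\int_z^\infty g\,dz'/w$. Integration by parts gives $\hat g=T(\sqrt w\,G)$ and $k^2\hat g=T(g'/\sqrt w)$. By unitarity,
\[
\int\hat g^2\,s\,d\rho=\int g'G\,dz=\int g^2\,\frac{e^\varphi}{z}\,dz .
\]
The AdS modes are thus complete with the measure $s\,d\rho$, which is the exact spectral measure of the transverse current.

Near the boundary, (\ref{UV0}) and (\ref{Dh}) give $\varphi\simeq\alpha_s(z^{-2})/\pi$. At large $z$, in the integrated sense of Sec.~\ref{sec:IR}, a Regge tower gives $\varphi\sim-\kappa^2z^2$, the profile postulated in Ref.~\cite{KKSS}. The two-pion threshold gives $\varphi\sim-4m_\pi z$.

\section{Conclusions}

The single-variable form of the LF bound-state equation does not depend on the semiclassical approximation. Under (H1) and (H2) it holds exactly, with all Fock states and arbitrary quark masses, and with a real local potential that is independent of the eigenvalue. This potential is unique, is the limit of the variational sequence (\ref{Ritz}), and has the short-distance form (\ref{UV}). The soft-wall behavior at large distances is common to all the Regge spectra (\ref{Regge}) covered by these hypotheses.

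The result has definite limits. We have not proved (H1) and (H2) for QCD, nor derived confinement or linear trajectories from its Lagrangian, and evaluating (\ref{Ritz}) at hadronic distances requires nonperturbative input. The variable $\zeta$ is the size of a dressed pair, and each operator $O$ has its own potential. Whether one dilaton can serve several channels, and how the currents that determine form factors act in the exact variable, remain open questions.

\end{document}
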